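\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\title{Short proofs for optimal arrangements of $2d$ lines in $\mathbb{C}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iverson, Jasper, and Mixon showed that every conference graph on $v$ vertices yields a $v\times 2v$ equiangular tight frame.
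We prove this theorem by computing a single row sum.
We also give short proofs of their formula for the frame vectors and of their theorem that three Paley-type families are $2$-circulant.
Finally, we prove their strong $d\times 2d$ conjecture by hand in infinitely many dimensions, including every prime.
This last result recovers only part of their computer-assisted verification for $d\leq165$.
\end{abstract}

\section{Introduction}

Suppose we wish to place $n>d$ lines through the origin of $\mathbb{C}^d$ so that the smallest angle between them is as large as possible.
Choose a unit vector on each line, and make these the columns of $\Phi\in\mathbb{C}^{d\times n}$.
If $\Phi\Phi^*$ is a scalar matrix and all inner products between distinct columns have the same modulus, then $\Phi$ is an \textbf{equiangular tight frame (ETF)}, and the lines are optimal~\cite{Welch,SH}.

Fallon and Iverson~\cite{FI} conjectured that a $d\times 2d$ ETF exists for every $d$.
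In support of this, Iverson, Jasper, and Mixon~\cite{IJM} showed how to double any conference graph on $v$ vertices to a $v\times 2v$ ETF.
This is the main theorem that we reprove.
They also found that many $d\times 2d$ ETFs are \textbf{$2$-circulant}, that is, of the form $[\,C_1\mid C_2\,]$ with $C_1$ and $C_2$ circulant.
Such an ETF is \textit{generated} by the first columns of $C_1$ and $C_2$.

\begin{conjecture}[strong $d\times 2d$ conjecture; see~\cite{IJM}]
\label{conj.strong}
If $d\neq4$, then the set of pairs that generate $2$-circulant $d\times 2d$ ETFs contains a smooth real submanifold of $(\mathbb{C}^d)^2$ of dimension $\lceil\frac{3d}{2}\rceil$.
\end{conjecture}

In this paper, we simplify the proofs behind these constructions and then apply them to this conjecture.

\subsection{Outline}

Section~\ref{sec.background} recalls the constructions we need and identifies the earlier ideas we use.
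Section~\ref{sec.doubling} proves the doubling theorem and its explicit form (Theorems~8 and~13 in~\cite{IJM}).
The original proof expands a matrix square using the intersection numbers of the graph.
Ours observes that the blocks of this square lie in the span of the identity and all-ones matrices, so that one row sum decides the matter.
Section~\ref{sec.families} proves that three families of ETFs are $2$-circulant (Theorem~28 in~\cite{IJM}).
The original proof relies on two general criteria for harmonic structure (Theorems~23 and~25 there), followed by a separate automorphism computation for each of two families.
We replace all of this with one sign identity and one $2\times2$ anticommutation.
These three theorems are proved in full, and no result of~\cite{IJM} is assumed.

Section~\ref{sec.continua} proves Conjecture~\ref{conj.strong} for infinitely many $d$.
We do \textit{not} obtain a complete new proof of Theorem~35 in~\cite{IJM}, which verifies the conjecture by computer for $d\leq165$.
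Our argument reaches $66$ of the $164$ dimensions in question, and Section~\ref{sec.discussion} discusses what remains.

\subsection{Notation and nomenclature}

We write $I$, $J$, and $\one$ for the identity matrix, the all-ones matrix, and the all-ones vector, and we put $\ii:=\sqrt{-1}$.
The entrywise product is denoted by $\circ$ and the Frobenius norm by $\|\cdot\|$.
A matrix indexed by $\mathbb{Z}_d$ is \textit{circulant} if its $(j,k)$-entry depends only on $k-j$.
The circulants form a commutative algebra, spanned by the $d$ \textit{Fourier projections} $\frac1d\big(e^{2\pi\ii m(j-k)/d}\big)_{j,k}$ with $m\in\mathbb{Z}_d$.

A \textit{Seidel matrix} is a self-adjoint complex matrix with zero diagonal and unimodular off-diagonal entries.
The Gram matrix of an ETF has the form $I+\gamma S$ with $\gamma>0$ and $S$ a Seidel matrix, called its \textit{signature matrix}.
A Seidel matrix $S$ of order $2d$ is the signature matrix of a $d\times 2d$ ETF precisely when
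\begin{equation}
\label{eq.signature}
S^2=(2d-1)I,
\end{equation}
and then $\gamma=1/\sqrt{2d-1}$.
Indeed, \eqref{eq.signature} says that $\frac12(I+\gamma S)$ is an orthogonal projection, whose rank is its trace $d$.
Two ETFs are \textit{switching equivalent} if their signature matrices are conjugate by a monomial unitary matrix.
Finally, for square matrices $X$ and $Y$ of the same order, we put
\[
\Sigma(X,Y):=\left[\begin{array}{cc}X&Y\\Y^*&-X\end{array}\right].
\]
If $X=X^*$, $XY=YX$, and $YY^*=Y^*Y$, then $\Sigma(X,Y)^2$ is block diagonal with both diagonal blocks equal to $X^2+YY^*$.

\section{Background}
\label{sec.background}

In this section, we define the ETFs under consideration, using the labels of~\cite{IJM}.

\subsection{Classical constructions}

A \textbf{conference graph} is a strongly regular graph with parameters $(v,\frac{v-1}{2},\frac{v-5}{4},\frac{v-1}{4})$, where $v\geq5$.
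Let $A$ be its adjacency matrix, let $B:=J-I-A$, and put $Q:=A-B$.
The definition says that $(2A+I)\one=v\one$ and $(2A+I)^2=vI+(v-1)J$.
Since $Q=(2A+I)-J$, this gives the familiar relations
\begin{equation}
\label{eq.core}
Q\one=0,
\qquad
Q^2=vI-J.
\end{equation}

\begin{example}
\label{ex.paley}
Let $q$ be an odd prime power with quadratic character $\chi$, and put $\omega:=1$ if $q\equiv1\bmod4$ and $\omega:=\ii$ otherwise.
Choose a nonzero vector $t_j$ on each of the $q+1$ lines of $\mathbb{F}_q^2$, and consider
\[
\big(\omega\chi(\det(t_j,t_k))\big)_{j,k}.
\]
For the vectors $(1,0)$ and $(\alpha,1)$ with $\alpha\in\mathbb{F}_q$, this is $\omega$ times Paley's conference matrix, and so it is a Seidel matrix with square $qI$~\cite{Paley}.
Rescaling or reordering the $t_j$ conjugates it by a signed permutation matrix.
The ETFs given by this matrix and its negative are labeled $G_q+1$.
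When $q\equiv1\bmod4$, the matrix $(\chi(\alpha-\alpha'))_{\alpha,\alpha'\in\mathbb{F}_q}$ is the matrix $Q$ of a conference graph, namely, the \textbf{Paley graph}.
\end{example}

\subsection{Doubling ETFs}

The following construction is due to Fallon and Iverson~\cite{FI}.
Suppose $X$ is a Seidel matrix of order $n$ with $X^2=cX+(n-1)I$, and suppose $\lambda$ is unimodular with $\re\lambda=-c$.
Then
\[
X^2+(X+\lambda I)(X+\lambda I)^*=2X^2-2cX+I=(2n-1)I,
\]
and so the \textbf{double} $\Sigma(X,X+\lambda I)$ is the signature matrix of an $n\times 2n$ ETF.
Conjugating $X$ by a monomial unitary $U$ conjugates its double by $U\oplus U$, so doubling respects switching.

\begin{example}
\label{ex.doubles}
The doubles of $G_q+1$, for which $c=0$ and $\lambda=\pm\ii$, are labeled $2\cdot(G_q+1)$.
For $q\equiv3\bmod4$, the label $2\cdot G_q$ refers to the doubles of the Renes--Strohmer signature matrices~\cite{Renes,Strohmer}
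\[
\pm\tfrac{1}{\sqrt{q+1}}\Big(J-I+\ii\sqrt{q}\,\big(\chi(\alpha-\alpha')\big)_{\alpha,\alpha'\in\mathbb{F}_q}\Big).
\]
\end{example}

\begin{example}
\label{ex.difference}
A \textbf{cyclic Hadamard difference set} is a set $D\subseteq\mathbb{Z}_d$ of size $\frac{d-1}{2}$ in which every nonzero element of $\mathbb{Z}_d$ occurs $\frac{d-3}{4}$ times as a difference.
One exists when $d\equiv3\bmod4$ is prime~\cite{Paley}, when $d=2^m-1\geq3$~\cite{Singer}, and when $d$ is a product of twin primes~\cite{SS}.
If $E$ is the sum of the Fourier projections indexed by $D$, then the off-diagonal entries of $E$ have modulus $\frac{\sqrt{d+1}}{2d}$; compare~\cite{XZG}.
Hence $X:=(2dE-(d-1)I)/\sqrt{d+1}$ is a circulant Seidel matrix, and $E^2=E$ gives $X^2=cX+(d-1)I$ with $c=2/\sqrt{d+1}$.
\end{example}

\subsection{Related work}

The matrices in Section~\ref{sec.doubling} were discovered in~\cite{IJM}, and only the verification is ours.
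We know of no other proof of the doubling theorem.
Unimodular matrices with real part in $\operatorname{span}\{I,J\}$ and imaginary part proportional to $Q$ go back to Bj\"orck's sequences~\cite{Bjorck}; see also~\cite{CG}.

Section~\ref{sec.families} rests on multiplication by a primitive element of $\mathbb{F}_{q^2}$.
This device is used in~\cite{IJM}, and it is classical: Paley matrices have a negacyclic form~\cite{DGS}, and for $q\equiv1\bmod4$, a form with two circulant blocks~\cite{GS}.
See~\cite{BD,BCGO} for more recent uses of such forms.
We write the double in terms of two anticommuting $2\times2$ matrices, as Glazyrin does in his generalization of doubling~\cite{Glazyrin}.

In Section~\ref{sec.continua}, the dimension count comes from~\cite{IJM}, and the strategy of finding a solution with surjective Jacobian follows~\cite{CKM,IJM}.
Our rank test resembles the computation of the defect of a unitary matrix~\cite{TZ}.

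\section{Doubling conference graphs with one row sum}
\label{sec.doubling}

In this section, we prove the main theorem and then write down the frame vectors.

\begin{theorem}[Theorem~8 in~\cite{IJM}]
\label{thm.main}
Every conference graph on $v$ vertices yields a complex $v\times 2v$ ETF.
Specifically, let $A$ and $B$ be the adjacency matrices of the graph and its complement, let $\varepsilon\in\{\pm1\}$, and put
\[
x:=\frac{\sqrt{2v-1}-1}{v-1},
\qquad
y:=\sqrt{1-x^2},
\qquad
\beta:=\varepsilon x+\ii y.
\]
Then $S:=\Sigma(A-B,\;\varepsilon I+\beta A+\overline\beta B)$ is the signature matrix of such an ETF.
\end{theorem}

Since $x=2/(1+\sqrt{2v-1})$ lies in $(0,1)$, we have $|\beta|=1$, and so $S$ is a Seidel matrix.
When the graph is the Paley graph of order $q$, the resulting ETFs are labeled $2\cdot G_q$.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Put $N:=I+x(J-I)$, so that $S=\Sigma(Q,\varepsilon N+\ii yQ)$.
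The matrices $N$ and $Q$ are real and symmetric, and they commute by~\eqref{eq.core}.
Thus, $S^2$ is block diagonal with both blocks equal to
\[
M:=N^2+(1+y^2)Q^2\in\operatorname{span}\{I,J\}.
\]
The diagonal entries of $M$ are squared norms of rows of $S$, so they equal $2v-1$.
The row sums of $M$ also equal $2v-1$, since $M\one=N^2\one=(1+(v-1)x)^2\one$.
The common off-diagonal entry of $M$ must therefore be $0$, which gives~\eqref{eq.signature}.
\end{proof}

\begin{remark}
The proof explains the value of $x$: all that is needed is $|x|\leq1$ and $1+(v-1)x=\pm\sqrt{2v-1}$.
The negative root also qualifies for every $v\geq5$.
For $v=5$, it equals $-1$ and gives a real $5\times10$ ETF.
\end{remark}

To pass from signature matrices to frames, we work one eigenspace at a time.

\begin{lemma}
\label{lem.lift}
Suppose $\Sigma(X,Y)$ is the signature matrix of a $d\times 2d$ ETF, where $X=\sum_mt_mE_m$ and $Y=\sum_mz_mE_m$ for some nonzero orthogonal projections $E_m$ that sum to $I$.
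Then there exist $u_m,w_m\in\mathbb{C}$ with
\begin{equation}
\label{eq.hopf}
|u_m|^2=1+\gamma t_m,
\qquad
|w_m|^2=1-\gamma t_m,
\qquad
\overline{u_m}w_m=\gamma z_m,
\end{equation}
and for any such choice, $\Phi:=[\,\sum_mu_mE_m\mid\sum_mw_mE_m\,]$ is an ETF with signature matrix $\Sigma(X,Y)$.
In particular, if $X$ and $Y$ are circulant, then $\Sigma(X,Y)$ is the signature matrix of a $2$-circulant ETF.
\end{lemma}

\begin{proof}
By~\eqref{eq.signature}, we have $(\gamma t_m)^2+|\gamma z_m|^2=1$.
Take $u_m=\sqrt{1+\gamma t_m}$ and $w_m=\gamma z_m/u_m$, or $w_m=\sqrt2$ if $u_m=0$.
Any solution of~\eqref{eq.hopf} gives $\Phi^*\Phi=I+\gamma\Sigma(X,Y)$ and $\Phi\Phi^*=2I$.
For the last claim, use the Fourier projections.
\end{proof}

\begin{corollary}[Theorem~13 in~\cite{IJM}]
\label{cor.explicit}
In the setting of Theorem~\ref{thm.main}, put
\[
\kappa:=\tfrac{v-1}{2},
\quad
r:=\tfrac{-1+\sqrt v}{2},
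\quad
s:=\tfrac{-1-\sqrt v}{2},
\quad
u_\pm:=\sqrt{1\pm\gamma\sqrt v},
\quad
z_\pm:=\varepsilon(1-x)\pm\ii y\sqrt v,
\]
where $\gamma=1/\sqrt{2v-1}$.
Then $[\,a_1I+b_1A+c_1B\mid a_2I+b_2A+c_2B\,]$ is an ETF with signature matrix $S$, where
\[
\left[\begin{array}{cc}a_1&a_2\\b_1&b_2\\c_1&c_2\end{array}\right]
:=\frac1v
\left[\begin{array}{ccc}1&\kappa&\kappa\\1&r&s\\1&s&r\end{array}\right]
\left[\begin{array}{cc}1&\varepsilon\\u_+&\gamma z_+/u_+\\u_-&\gamma z_-/u_-\end{array}\right].
\]
\end{corollary}

These are the coefficients listed in~\cite{IJM}, since $r-s=\sqrt v$, $z_+=\varepsilon+\beta r+\overline\beta s$, $z_-=\varepsilon+\beta s+\overline\beta r$, and $\gamma(\varepsilon+2\kappa\re\beta)=\varepsilon$.

\begin{proof}[Proof of Corollary~\ref{cor.explicit}]
By~\eqref{eq.core}, the spectral projections of $Q$ are $E_0:=\frac1vJ$ and $E_\pm:=\frac12(I-\frac1vJ\pm\frac{1}{\sqrt v}Q)$, with eigenvalues $0$ and $\pm\sqrt v$.
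The corresponding eigenvalues of $\varepsilon N+\ii yQ$ are $\varepsilon/\gamma$ and $z_\pm$.
The columns of the $3\times3$ matrix above list the coefficients of $vE_0$, $vE_+$, and $vE_-$ in $I,A,B$.
Now apply Lemma~\ref{lem.lift}.
\end{proof}

\section{Paley-type families of $2$-circulant ETFs}
\label{sec.families}

In this section, we exhibit the $2$-circulant structure of three families by switching them explicitly.

\begin{theorem}[Theorem~28 in~\cite{IJM}]
\label{thm.families}
Each of the following $d\times 2d$ ETFs can be switched to a $2$-circulant ETF:
\begin{center}
\begin{tabular}{lll}
\hline
construction & $d$ & $q$\\
\hline\hline
$G_q+1$ & $(q+1)/2$ & odd prime power\\
$2\cdot G_q$ & $q$ & odd prime\\
$2\cdot(G_q+1)$ & $q+1$ & odd prime power\\
\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.lift}, it suffices to switch each signature matrix to $\Sigma(X,Y)$ with $X$ and $Y$ circulant.
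For $2\cdot G_q$ with $q$ prime, it already has this form.

For the other two families, put $n:=q+1$ and $\eta:=e^{\pi\ii/n}$.
Identify $\mathbb{F}_q^2$ with $\mathbb{F}_{q^2}$, and let $\zeta$ generate $\mathbb{F}_{q^2}^\times$.
Then $1,\zeta,\ldots,\zeta^{n-1}$ represent the $n$ lines.
Multiplication by $\zeta$ has determinant equal to the norm $\zeta^n$, which generates $\mathbb{F}_q^\times$, and so $\chi(\zeta^n)=-1$.
Define
\[
P_{j,k}:=\omega\eta^{k-j}\chi(\det(\zeta^j,\zeta^k)).
\]
Adding $n$ to either index negates both the power of $\eta$ and the value of $\chi$, so $P$ is indexed by $\mathbb{Z}_n$.
It is switching equivalent to the matrix in Example~\ref{ex.paley}, and
\begin{equation}
\label{eq.alternating}
P_{j+1,k+1}=-P_{j,k}.
\end{equation}
The rest of the proof uses only~\eqref{eq.alternating}, so it applies equally to $-P$.

For $G_q+1$, list the even indices before the odd ones.
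By~\eqref{eq.alternating}, this turns $P$ into $\Sigma(X,Y)$ with the circulants $X_{j,k}=P_{2j,2k}$ and $Y_{j,k}=P_{2j,2k+1}$.

For $2\cdot(G_q+1)$, pair up the two copies of each index in $\Sigma(P,P+\lambda I)$, where $\lambda=\pm\ii$.
The result is an $n\times n$ array of $2\times2$ blocks $P_{j,k}K+\delta_{j,k}V$, where
\[
K:=\left[\begin{array}{rr}1&1\\1&-1\end{array}\right],
\qquad
V:=\left[\begin{array}{cc}0&\lambda\\\overline\lambda&0\end{array}\right],
\qquad
V^2=I,
\qquad
VK=-KV.
\]
Conjugate by the monomial unitary $\bigoplus_{j\in\mathbb{Z}_n}V^j$.
By~\eqref{eq.alternating}, the $(j,k)$-block becomes
\begin{equation}
\label{eq.blocks}
V^j(P_{j,k}K+\delta_{j,k}V)V^k=P_{0,k-j}KV^{k-j}+\delta_{j,k}V.
\end{equation}
This depends only on $k-j$, and it has trace zero because $K$, $KV$, and $V$ do.
Undoing the pairing therefore gives $\Sigma(X,Y)$ with $X$ and $Y$ circulant.
\end{proof}

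\section{Continua without a computer}
\label{sec.continua}

In this section, we show that many of the above ETFs lie on manifolds of the conjectured dimension.

\begin{theorem}
\label{thm.strong}
Conjecture~\ref{conj.strong} holds whenever
\begin{itemize}
\item[(a)] $d$ is $1$ or a prime,
\item[(b)] $\mathbb{Z}_d$ contains a cyclic Hadamard difference set, or
\item[(c)] $d=q+1$ for a prime power $q\equiv1\bmod4$.
\end{itemize}
\end{theorem}

Let $\mathcal{T}$ be the set of pairs $(X,Y)$ of $d\times d$ circulants for which $\Sigma(X,Y)$ is a Seidel matrix.
This is a torus, or a union of two tori, of dimension $\lfloor\frac{d-1}{2}\rfloor+d$.
Let $\mathcal{H}$ be the $(d-1)$-dimensional real space of self-adjoint circulants with zero diagonal, and define
\[
F\colon\mathcal{T}\to\mathcal{H},
\qquad
F(X,Y):=X^2+YY^*-(2d-1)I.
\]
The zeros of $F$ are the pairs for which $\Sigma(X,Y)$ satisfies~\eqref{eq.signature}.

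\begin{lemma}
\label{lem.test}
Either of the following implies Conjecture~\ref{conj.strong} in dimension $d$:
\begin{itemize}
\item[(i)]
$F^{-1}(0)$ contains a submanifold of $\mathcal{T}$ of dimension $\lceil\frac d2\rceil$.
\item[(ii)]
For some $(X,Y)\in F^{-1}(0)$, every self-adjoint circulant $R$ such that
\begin{equation}
\label{eq.test}
\overline X\circ(RX)
\quad\text{and}\quad
\overline Y\circ(RY)
\quad\text{are both real}
\end{equation}
is a multiple of $I$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (i).
The scaled eigenvalues $(\gamma t_m,\gamma z_m)_m$ from Lemma~\ref{lem.lift} embed our submanifold in a product of $d$ unit spheres in $\mathbb{R}\times\mathbb{C}$.
The solutions of~\eqref{eq.hopf} form its preimage under $d$ copies of the Hopf map $(u,w)\mapsto(\frac12(|u|^2-|w|^2),\overline uw)$ on the sphere $|u|^2+|w|^2=2$.
The Hopf map is a surjective submersion with circle fibers, so this preimage is a submanifold of dimension $\lceil\frac d2\rceil+d$.
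The inverse Fourier transform carries it to the desired manifold of generators.

Assume (ii).
The tangent vectors to $\mathcal{T}$ at $(X,Y)$ are $(\dot X,\dot Y)=(\ii\Theta\circ X,\ii\Psi\circ Y)$, where $\Theta$ and $\Psi$ are real circulants and $\Theta$ is skew-symmetric.
For $R\in\mathcal{H}$, the corresponding derivative $\dot F$ satisfies
\[
\tfrac12\tr(R\dot F)
=\re\tr(\dot X^*RX+\dot Y^*RY)
=\tr\big(\Theta^\top\im[\overline X\circ(RX)]\big)+\tr\big(\Psi^\top\im[\overline Y\circ(RY)]\big).
\]
Since $\overline X\circ(RX)$ is self-adjoint, we may take $\Theta$ and $\Psi$ to be the two imaginary parts shown.
Thus, any $R\in\mathcal{H}$ orthogonal to the range of the derivative satisfies~\eqref{eq.test}, and so $R=0$.
The derivative is therefore surjective, and the implicit function theorem gives (i), since $\lfloor\frac{d-1}{2}\rfloor+d-(d-1)=\lceil\frac d2\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.strong}]
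For $d\leq3$, we verify Lemma~\ref{lem.test}(i).
As $\alpha$ and $\mu$ range over the unit circle, the circulants with the following first rows are zeros of $F$ (the last family comes from Example~31 in~\cite{IJM}):
\[
\begin{array}{c|ccc}
d&1&2&3\\\hline
X&(0)&(0,1)&(0,\alpha,\overline\alpha)\\
Y&(\mu)&\mu(1,\ii)&\mu(1,\alpha,-\overline\alpha)
\end{array}
\]
In the remaining cases, we verify Lemma~\ref{lem.test}(ii).
Let $R$ be a self-adjoint circulant satisfying~\eqref{eq.test}, and note that this condition is unaffected by adding a real multiple of $I$ to $R$.

First, suppose $d\equiv1\bmod4$ is prime.
Apply Theorem~\ref{thm.main} to the Paley graph to get $X=Q$ and $Y=N+\ii yQ$.
We may assume $R\one=0$, so that $RN=(1-x)R$ and $RQ^2=dR$.
The self-adjoint matrix $RQ$ is real by the first condition in~\eqref{eq.test}, and hence so is $R=\frac1d(RQ)Q$.
Since $y\neq0$, the second condition then reads
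\[
N\circ(RQ)=(1-x)\,Q\circ R.
\]
Every entry of $N$ is at least $x$, and so $x\sqrt d\,\|R\|=x\|RQ\|\leq(1-x)\|R\|$.
But $\frac{1-x}{x}=\frac12(\sqrt{2d-1}-1)<\sqrt d$, which forces $R=0$.

Next, suppose $d>3$ satisfies (b); this includes the remaining primes.
Take $X$ from Example~\ref{ex.difference} and $Y=X+\lambda I$, where $|\lambda|=1$ and $\re\lambda=-2/\sqrt{d+1}\in(-1,0)$.
Then $\lambda^2$ is not real.
Fix $j\neq k$ and put $w:=\overline{X_{j,k}}R_{j,k}$.
Subtracting the two matrices in~\eqref{eq.test} at positions $(j,k)$ and $(k,j)$ shows that $\lambda w$ and $\lambda\overline w$ are real.
So is their product $\lambda^2|w|^2$, and hence $w=0$.
Thus, $R$ is a multiple of $I$.

Finally, suppose $d$ satisfies (c).
Taking $\lambda=\ii$ in~\eqref{eq.blocks} gives a zero of $F$ with $Y=X'+\ii I$, where
\[
X_{0,m}=\left\{\begin{array}{rl}P_{0,m}&\text{if $m$ is even}\\-\ii P_{0,m}&\text{if $m$ is odd,}\end{array}\right.
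\qquad
X'_{j,k}=(-1)^{k-j}X_{j,k}.
\]
Put $\xi:=\ii\eta$.
Then $X_{0,m}$ is a real multiple of $\xi^m$ since $\omega=1$, and $\xi^d=1$ since $d\equiv2\bmod4$.
After multiplying all $(j,k)$-entries by $\xi^{j-k}$, we may therefore assume that $X$ and $X'$ are real symmetric circulants.
They satisfy $X^2+(X')^2=2qI$.
We may also assume that $R$ has zero diagonal.
Off the diagonal, the second condition in~\eqref{eq.test} reads
\[
X'\circ\im(RX')+X'\circ\re R=0.
\]
The first term is skew-symmetric and the second is symmetric, so both vanish.
Hence $RX'$ is real and $R$ is purely imaginary, which forces $RX'=0$.
Likewise, $RX$ is real by the first condition in~\eqref{eq.test}, and so $RX=0$.
Therefore, $2qR=RX^2+R(X')^2=0$.
\end{proof}

\section{Discussion}
\label{sec.discussion}

We gave short, complete proofs of the doubling theorem for conference graphs, its explicit form, and the $2$-circulant structure of three Paley-type families.
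We also proved Conjecture~\ref{conj.strong} in infinitely many dimensions, which to our knowledge had not been done before.

Among $d\leq165$, Theorem~\ref{thm.strong} covers $d=1$, the $38$ primes, $23$ values of the form $q+1$, and $d\in\{15,35,63,143\}$.
For the other $98$ dimensions with $d\neq4$, starting with $d=8$, the computation in~\cite{IJM} remains the only proof we know.
Our method faces two obstacles there.
First, the test in Lemma~\ref{lem.test}(ii) can fail at a known solution.
For instance, if $X$ and $Y$ are real, then every real symmetric circulant satisfies~\eqref{eq.test}.
Can a second-order argument handle the rest of the dimensions in Theorem~\ref{thm.families}?
Second, the test needs an exact solution to start from.
Glazyrin~\cite{Glazyrin} recently found explicit $d\times 2d$ ETFs for $d=93$ and $d=105$, but we know of none for $d=77$ or $d=133$, even without circulant structure.

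\end{document}
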